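\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator*{\E}{\mathbb{E}}
\newcommand{\Lo}{\mathsf{L}_1}
\newcommand{\W}{\mathsf{W}}
\newcommand{\pmo}{\{\pm1\}}
\newcommand{\zo}{\{0,1\}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tO}{\tilde{O}}
\newcommand{\AC}{\mathsf{AC}^0}
\newcommand{\poly}{\mathrm{poly}}

\title{Near-Optimal Pseudorandom Generators Where\\ Bounded Depth Meets Bounded Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a pseudorandom generator with seed-length $O(\log(n/\eps)(\log\log n)^2)$ and error $\eps$ for every function that has both a polynomial-size constant-depth circuit and a polynomial-width read-once branching program. The program may read its input in any order, the circuit need not be read-once, and the generator knows neither of them. The same seed-length fools $\AC$ circuits of logarithmic treewidth. Near-logarithmic seeds at polynomially small error were known for special cases, among them combinatorial rectangles, read-once $\AC$ formulas and constant-width monotone programs. For the full classes, no seed-length $\log^{2-\Omega(1)}n$ seems to have been known at that error, even in depth two.

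The generator is a sequence of mild pseudorandom restrictions. We measure its progress by the Fourier tail of the restricted function, and we control this tail through tests that evaluate the function only twice. This lets the analysis work at polynomial width and without reference to the structure of a formula.
\end{abstract}

\section{Introduction}

\subsection{Pseudorandom Generators}

Constant-depth circuits and read-once branching programs are the two classical models with unconditional pseudorandom generators (PRGs) of polylogarithmic seed-length \cite{Nis91,Nis92}. For both, at polynomial size, the goal is seed-length $O(\log(n/\eps))$ for error $\eps$. For both, the known constructions are off by roughly a factor of $\log n$ or more when $\eps=1/\poly(n)$.

For branching programs of polynomial width, Nisan's seed-length $O(\log^2n)$ remains the benchmark. If the order of the variables is unknown, Forbes and Kelley \cite{FK} achieve $O(\log^3n)$. Better bounds for width three \cite{MRT} and for permutation programs \cite{CDG} contain a term $\log n\cdot\log(1/\eps)$. A recent preprint proves $\mathsf{L}=\mathsf{BPL}$ \cite{OAI}, but to our knowledge it does not supply a generator.

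For circuits of size $s$ and depth $d$, Lyu \cite{Lyu} achieves seed-length $\tO(\log^{d-1}s\cdot\log(s/\eps))$. At error $1/s$, a seed-length of $\log^{2-\Omega(1)}s$ for CNFs alone would give depth-three lower bounds of $2^{n^{1/2+\Omega(1)}}$. That is well beyond the recent improvements on $2^{\Omega(\sqrt n)}$; see \cite{LZ} and the references there.

Gopalan, Meka, Reingold, Trevisan and Vadhan \cite{GMRTV} reached seed-length $\tO(\log(n/\eps))$ for combinatorial rectangles and read-once CNFs, by repeatedly fixing a constant fraction of the input from a small-bias space. Their bounds were sharpened in \cite{GY,DHH20}. Doron, Hatami and Hoza \cite{DHH19} extended the result to read-once $\AC$ formulas, and Doron, Meka, Reingold, Tal and Vadhan \cite{DMRTV} extended it to monotone programs of constant width. These two papers are the closest to ours. Each argues that restrictions simplify a particular kind of representation, by lowering its depth or its width one step at a time.

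All four of these classes lie in both classical models at once. We show that this fact alone accounts for their short seeds.

\subsection{Our Results}

A \emph{read-once branching program} (ROBP) of width $w$ reads the variables once each, in some fixed order, and keeps one of $w$ states between steps. Our generators do not depend on the order. Circuits have AND and OR gates of unbounded fan-in, with negations allowed on wires. Their size is the number of gates. Throughout, $n\ge2$, $s\ge4$, $d\ge 2$ and $0<\eps<1$.

\begin{theorem}\label{thm:ac}
There is an explicit generator with seed-length
\[
O\big(d^2\cdot\log(nw/\eps)\cdot(\log\log s)^2\big)
\]
that $\eps$-fools every $f:\pmo^n\to\zo$ computed both by a circuit of size $s$ and depth $d$ and by an ROBP of width $w$.
\end{theorem}

The circuit and the program need not be related in any way. For $s,w,1/\eps=\poly(n)$ the seed-length is $O(\log n\,(\log\log n)^2)$ at constant depth, and it stays $o(\log^2n)$ for all depths $d=o(\sqrt{\log n}/\log\log n)$. Already at depth two and polynomial size, the class contains all conjunctions and all functions of $\log n$ variables. Hence seed-length $\Omega(\log(n/\eps))$ is necessary for $2^{-n}<\eps<1/2$.

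The proof uses the circuit only to know that the Fourier spectrum decays. Call $f$ \emph{$b$-concentrated} if the Fourier weight of each of its restrictions decays exponentially at scale $b$ (Definition~\ref{def:conc}). The proof uses the program only to know that certain matrices have low rank.

\begin{theorem}\label{thm:robp}
There is an explicit generator with seed-length $O(\log(nw/\eps)\cdot\log^2 2b)$ that $\eps$-fools every $b$-concentrated $f:\pmo^n\to\zo$ computed by an ROBP of width $w$. It suffices that, in some order of the variables, the matrix of $f$ across every cut into a prefix and a suffix has real rank at most $w$.
\end{theorem}

Every function is $2n$-concentrated, and at that extreme Theorem~\ref{thm:robp} gives the bound of \cite{FK} for general width. The generator of \cite{CHHL} works from Fourier bounds alone, but its seed-length is quadratic in $b$. The rank assumption brings this down to $\log^2 b$.

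Our argument also works when the variables are arranged in a tree. The \emph{treewidth} of a circuit is that of the undirected graph with one vertex per variable, one vertex per gate and one edge per wire.

\begin{theorem}\label{thm:tw}
There is an explicit generator with seed-length $O\big(d^2\,(t+\log(ns/\eps))\,(\log\log s)^2\big)$ that $\eps$-fools every circuit of size $s$, depth $d$ and treewidth $t$ on $n$ variables.
\end{theorem}

Each of the three generators also $\eps$-fools the product of such a function with any parity. Thus we get seed-length $\tO(\log(n/\eps))$ for the following.
\begin{itemize}
\item The four classes above, and read-once CNFs with parity constraints. Through the reduction in \cite{GMRTV}, the last class also gives hitting sets for width three. These results were known, some with fewer $\log\log$ factors.
\item Read-once programs over any fixed aperiodic monoid, since these compute $\AC$ functions \cite{BT}.
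\item CNFs and $\AC$ circuits of treewidth $O(\log n)$. Here a variable may occur polynomially many times.
\item Polynomial-width ROBPs whose function has polylogarithmic degree.
\end{itemize}
We believe that the last three items are new. We fall short of the full goal for either model: we obtain nothing new for general CNFs, or for general programs of width four.

\subsection{Techniques}

The generator follows the iterated restriction scheme of Ajtai and Wigderson \cite{AW}, in the mild form introduced in \cite{GMRTV}. Each round fixes most of the remaining variables from a small-bias space. After $O(\log b)$ rounds, one more small-bias string fills in the rest. Put $L=\log(nw/\eps)$. We must show that each round preserves the expectation, that each round makes progress, and that the last step is safe.

\paragraph{A Toy Example.}
Let $f$ be a CNF in which every clause uses only variables from some window of $\log n$ consecutive positions. It has an ROBP of polynomial width, which remembers the current window. Its clauses overlap heavily, so it has no product structure. Lowering its width or its depth one step at a time does not look promising either.

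What we do know is that all but $2^{-L}$ of the Fourier weight of $f$ lies below degree $O(bL)$, where $b=O(\log n)$. A truly random restriction shrinks this degree by a constant factor. We show that a pseudorandom restriction does so too, so that after $O(\log b)$ rounds the degree is $O(L)$.

\paragraph{Finishing Without Noise.}
Small Fourier weight at high degree does not by itself make a function easy to fool, because a sparse distribution can sit entirely where the approximation fails. Here low rank helps. Forbes and Kelley \cite{FK}, building on \cite{RSV,HLV,CHRT}, write the high-degree part of an ROBP as a sum of low-degree polynomials times bounded functions. They use noise to make those polynomials small. We observe that noise is unnecessary once the Fourier tails are small for some other reason. One statement, Theorem~\ref{thm:approx}, therefore handles both the rounds and the last step. By choosing bases of maximal volume, we arrange that the only functions whose tails matter are restrictions of $f$ itself.

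\paragraph{Measuring Progress with Two Copies.}
We borrow from \cite{DHH19} the idea of expressing progress by tests that the restrictions already fool. A smoothed Fourier tail of $g$ is a linear combination of expectations of the functions $g(x)g(x\odot e)$, where $e$ flips some of the free variables. These functions have rank at most $w^2$, which is affordable.

There is a circularity here. The test depends on the set of free variables, while the rounds fool only tests that are fixed before this set is drawn. We avoid it by making the free set a union $Z_1\cup Z_2$ of two independent sparse sets. A large Fourier set has a large intersection with one of them. We measure the degree inside $Z_1$ while $Z_2$ supplies the noise, and then exchange the roles.

\paragraph{Trees.}
In a tree, the degree can become large in two disjoint subtrees at once, and the decomposition of \cite{FK} acquires extra terms. We show that each extra term is a product of two errors. Outside a rare event, all errors are small enough for these products to be absorbed. The rare event is handled by Cauchy--Schwarz, as in the treatment of symmetric polynomials in \cite{GMRTV}.

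\paragraph{Organization.}
Section~\ref{sec:prelim} fixes notation and defines factorizations, which capture both programs and tree decompositions. Sections~\ref{sec:approx} and~\ref{sec:growth} prove our two analytic tools. Section~\ref{sec:prg} constructs and analyzes the generator. Sections~\ref{sec:robp} and~\ref{sec:tw} apply it to branching programs and to circuits of small treewidth.

\section{Preliminaries}\label{sec:prelim}

Logarithms are to base two. For $f:\pmo^n\to\mathbb R$, we write $\E[f]$ for its mean under the uniform distribution. Its Fourier expansion is $f=\sum_S\hat f(S)\chi_S$, where $\chi_S(x)=\prod_{i\in S}x_i$. We split $f=f^{<\ell}+f^{\ge\ell}$ according to $|S|$, and put
\[
\Lo[f]=\sum_S|\hat f(S)|,\qquad \W^{\ge\ell}[f]=\sum_{|S|\ge\ell}\hat f(S)^2 .
\]
We have $\Lo[fg]\le\Lo[f]\Lo[g]$. The coordinatewise product of two strings is $x\odot e$.

\paragraph{Pseudorandom Generators and Small Bias.}
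A generator $G$ \emph{$\eps$-fools} $f$ if $|\E_y[f(G(y))]-\E[f]|\le\eps$ for a uniform seed $y$. It is \emph{explicit} if it runs in time polynomial in $n$ and the seed-length. A random $D\in\pmo^n$ is \emph{$\delta$-biased} if $|\E[\chi_S(D)]|\le\delta$ for all $S\ne\emptyset$. In that case
\begin{equation}\label{eq:bias}
|\E[P(D)]-\E[P]|\le\delta\,\Lo[P]\qquad\text{for every }P.
\end{equation}
Such strings can be generated explicitly from $O(\log(n/\delta))$ bits \cite{NN}.

\paragraph{Restrictions.}
A restriction $\rho=(Z,z)$ leaves the variables in $Z$ free and sets every other $x_i$ to $z_i$. We regard $f_\rho$ as a function on the whole cube that ignores the fixed variables. The \emph{bias function} is $f_Z(z)=\E[f_{(Z,z)}]$. Its Fourier expansion is that of $f$ with all sets meeting $Z$ removed.

Under the random restriction $\mathcal R_p$, each variable is free with probability $p$ and otherwise gets a uniform value, independently. Expanding in the Fourier basis gives the standard identities
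\begin{equation}\label{eq:Rp}
\E_{\rho}\big[\widehat{f_\rho}(S)\big]=p^{|S|}\hat f(S),\qquad
\E_{\rho}\Big[\sum_S\lambda^{|S|}\widehat{f_\rho}(S)^2\Big]=\sum_S(1-p+p\lambda)^{|S|}\hat f(S)^2 .
\end{equation}

\paragraph{Fourier Concentration.}

\begin{definition}\label{def:conc}
Let $b\ge1$. A function $f:\pmo^n\to\zo$ is \emph{$b$-concentrated} if every restriction $g$ of $f$, including $f$ itself, satisfies
\[
\sum_S(1+1/b)^{|S|}\,\hat g(S)^2\le2 .
\]
\end{definition}

This property is preserved by restricting and by negating variables. It implies $\W^{\ge m}[f]\le2\cdot2^{-m/b}$. A function of degree at most $\Delta\ge1$ is $2\Delta$-concentrated, so every function on $n$ variables is $2n$-concentrated. For circuits we use the following result.

\begin{theorem}[Tal \cite{Tal}]\label{thm:tal}
If $g$ has a circuit of size $s$ and depth $d$, then $\W^{\ge m}[g]\le2\cdot2^{-m/\tau}$ for all $m\ge1$, where $\tau=O(\log s)^{d-1}$.
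\end{theorem}

Such a function is $8\tau$-concentrated. Indeed, its restrictions have circuits that are no larger, and for $b=8\tau$, summation by parts bounds the sum in Definition~\ref{def:conc} by
\[
1+\frac1b\sum_{m\ge1}e^{m/b}\,\W^{\ge m}[g]\le1+\frac2b\sum_{m\ge1}e^{-m/2\tau}\le1+\frac{4\tau}b\le2 .
\]

\paragraph{Factorizations.}
Let $F$ be a function of a set $X$ of variables. Consider a rooted tree in which every internal node has two children. Each variable in $X$ labels exactly one leaf, and each leaf has at most one label. Let $X_v$ be the set of labels at or below the node $v$.

\begin{definition}
A \emph{factorization} of $F$ consists of such a tree and, for each node $v$, a list $\Phi_v$ of $[-1,1]$-valued functions of the variables $X_v$, called \emph{entries}. The list at the root contains $F$, and every $\phi\in\Phi_v$ satisfies the following.
\begin{enumerate}
\item[(F1)] If $v$ has children $v_0,v_1$, then $\phi=\sum_{\alpha\in\Phi_{v_0},\,\beta\in\Phi_{v_1}}a_{\alpha\beta}\,\alpha\beta$ for constants $a_{\alpha\beta}\in[-1,1]$.
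\item[(F2)] If $u$ is at or below $v$, then $\phi=\sum_{\psi\in\Phi_u}\psi\,c_\psi$ for $[-1,1]$-valued functions $c_\psi$ of the variables $X_v\setminus X_u$.
\end{enumerate}
The \emph{size} of the factorization is the total number of entries. It is \emph{$b$-concentrated} if all entries are $\zo$-valued and $b$-concentrated.
\end{definition}

\begin{lemma}\label{lem:closure}
Suppose that $F$ has a factorization of size $M$.
\begin{enumerate}
\item Every entry has a factorization of size at most $M$ that uses only the given entries.
\item The functions $F_\rho$, $F_Z$ and $F\chi_A$ (for $A\subseteq X$) have factorizations of size $M$. Their entries at $v$ are $\phi_\rho$, $\phi_Z$ and $\phi\chi_{A\cap X_v}$ respectively, for $\phi\in\Phi_v$.
\item For every string $e$, the function $F(x)F(x\odot e)$ has a factorization of size at most $M^2$. Its entries at $v$ are $\phi(x)\phi'(x\odot e)$ for $\phi,\phi'\in\Phi_v$.
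\end{enumerate}
\end{lemma}
\begin{proof}
For the first item, pass to a subtree. The three operations in the second item are linear, preserve the range $[-1,1]$, and act separately on the factors of a product over disjoint sets of variables. So they can be applied to both sides of (F1) and (F2). For the third item, multiply the identity for $\phi$ at $x$ by the identity for $\phi'$ at $x\odot e$.
\end{proof}

\section{Low-Degree Approximators for Factored Functions}\label{sec:approx}

The main result of this section is that small bias fools a factored function whose entries have small Fourier tails.

\begin{theorem}\label{thm:approx}
Let $F$ have a factorization of size at most $M$, and let $\ell\ge2$ be an integer. Suppose that $\Lo[\phi^{<2\ell}]\le\Lambda$ for every entry $\phi$, where $\Lambda\ge1$. Put $\gamma=\sum_\phi\W^{\ge\ell}[\phi]$, the sum being over all entries. If $D$ is $\delta$-biased and $\delta\Lambda^2\le1$, then for every set $A$,
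\[
\big|\E[(F\chi_A)(D)]-\E[F\chi_A]\big|\le21M^4\sqrt{\gamma+\delta\Lambda^2}.
\]
\end{theorem}

We first bound $F^{\ge\ell}$ at every point by an expression in polynomials of degree less than $2\ell$. We then estimate this expression by second moments, which small bias preserves.

Say that a node $u$ is \emph{heavy} for a set $S$ if $|S\cap X_u|\ge\ell$. For an internal node $u$, define two linear projections. The projection $P_u$ keeps $\chi_S$ if $u$ is heavy for $S$ and neither child is. The projection $Q_u$ keeps $\chi_S$ if both children are heavy for $S$. Each sends all other characters to zero. Let
\[
h(x)=\sum_{u\text{ internal}}\ \sum_{\psi\in\Phi_u}|(P_u\psi)(x)| .
\]
Note that $P_u\psi$ consists of Fourier terms of $\psi$ whose degrees lie in $[\ell,2\ell)$.

\begin{lemma}\label{lem:point}
If $h(x)\le1/(4M^3)$, then $|\phi^{\ge\ell}(x)|\le2h(x)$ for every entry $\phi$.
\end{lemma}
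\begin{proof}
We use induction on the node $v$ with $\phi\in\Phi_v$, from the leaves up. At a leaf, $\phi^{\ge\ell}=0$ because $\ell\ge2$. Let $v$ be internal and let $S\subseteq X_v$. If $|S|<\ell$, then no node is heavy. Otherwise the heavy nodes at or below $v$ are all internal, and they form a tree rooted at $v$. In that tree, the nodes with no children outnumber the nodes with two children by exactly one. Therefore
\[
\phi^{\ge\ell}=\sum_u(P_u-Q_u)\phi ,
\]
where $u$ ranges over the internal nodes at or below $v$.

Whether $P_u$ or $Q_u$ keeps $\chi_S$ depends only on $S\cap X_u$. So both commute with multiplication by functions of the variables outside $X_u$, and (F2) gives
\[
|\phi^{\ge\ell}(x)|\le h(x)+\sum_u\sum_{\psi\in\Phi_u}|(Q_u\psi)(x)| .
\]
By (F1), $Q_u\psi=\sum a_{\alpha\beta}\,\alpha^{\ge\ell}\beta^{\ge\ell}$, where $\alpha$ and $\beta$ are entries at the children of $u$. This sum has at most $M^2$ terms. By induction, each is at most $(2h(x))^2$ in absolute value at $x$. Hence $|\phi^{\ge\ell}(x)|\le h(x)+4M^3h(x)^2\le2h(x)$.
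\end{proof}

\subsection{Proof of Theorem~\ref{thm:approx}}

At every point of the cube,
\begin{equation}\label{eq:point}
|F^{\ge\ell}|\le4M^3\,h\cdot(1+|F^{<\ell}|).
\end{equation}
Where $h\le1/(4M^3)$, this follows from Lemma~\ref{lem:point}. Elsewhere it follows from $|F|\le1$.

Apply \eqref{eq:bias} to the squares of $P_u\psi$ and of $F^{<\ell}$. Each square has $\Lo$-norm at most $\Lambda^2$, so
\[
\E[(P_u\psi)(D)^2]\le\W^{\ge\ell}[\psi]+\delta\Lambda^2,\qquad
\E[F^{<\ell}(D)^2]\le1+\delta\Lambda^2\le2 .
\]
Since $h$ is a sum of at most $M$ terms, $\E[h(D)^2]\le M^2(\gamma+\delta\Lambda^2)$. Now \eqref{eq:point} and Cauchy--Schwarz give
\[
\E|F^{\ge\ell}(D)|\le4(1+\sqrt2)M^4\sqrt{\gamma+\delta\Lambda^2}\le10M^4\sqrt{\gamma+\delta\Lambda^2}.
\]
The uniform distribution is also $\delta$-biased, so the same bound holds for it. Finally, $\Lo[F^{<\ell}\chi_A]\le\Lambda$. The expectations of $F^{<\ell}\chi_A$ under the two distributions thus differ by at most $\delta\Lambda\le\sqrt{\delta\Lambda^2}$. Adding the three errors proves the theorem.\qed

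\section{A Fourier Growth Lemma for Products}\label{sec:growth}

Theorem~\ref{thm:approx} needs a bound on the $\Lo$-norm at low degrees. The passage from Fourier tails to such a bound is known for a single Boolean function \cite{Tal}. We need it for products, since our progress tests involve two copies.

\begin{lemma}\label{lem:growth}
Let $g_1,g_2$ be $b$-concentrated, possibly on overlapping variables, and let $F=\pm g_1g_2\chi_A$. Then $\Lo[F^{<\ell}]\le(30b)^\ell$ for every integer $\ell\ge1$.
\end{lemma}
\begin{proof}
Let $g$ be a nonzero $\zo$-valued function of degree $j$. As a multilinear polynomial in the variables $(1-x_i)/2$, it has integer coefficients. So its Fourier coefficients are integer multiples of $2^{-j}$. This gives $\Lo[g]\le2^j\sum_S\hat g(S)^2\le2^j$. It also gives $16^j\hat g(S)^2\ge4^j$ for some $S$ of size $j$. Therefore
\[
\Lo[g]^2\le\sum_S16^{|S|}\hat g(S)^2 ,
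\]
and this holds for $g=0$ as well.

Take $\rho\sim\mathcal R_p$ with $p=1/(15b)$. The second identity in \eqref{eq:Rp}, with $\lambda=16$, shows that $\E_\rho\big[\Lo[(g_i)_\rho]^2\big]\le2$ for $i=1,2$. By the first identity and Cauchy--Schwarz,
\[
\sum_Sp^{|S|}|\hat F(S)|\le\E_\rho\Lo[F_\rho]\le\E_\rho\big[\Lo[(g_1)_\rho]\,\Lo[(g_2)_\rho]\big]\le2 .
\]
Hence $\Lo[F^{<\ell}]\le2(15b)^\ell\le(30b)^\ell$.
\end{proof}

\section{A PRG for Concentrated Factorizations}\label{sec:prg}

All our results follow from the next theorem.

\begin{theorem}\label{thm:main}
For all $M\ge n$, $b\ge1$ and $\eps$, there is an explicit generator with seed-length $O(\log(M/\eps)\cdot\log^2 2b)$ and the following property. If $f:\pmo^n\to\zo$ has a $b$-concentrated factorization of size at most $M$, then the generator $\eps$-fools $f\chi_A$ for every $A\subseteq[n]$.
\end{theorem}

\paragraph{Setting Parameters.}
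We may assume $b\le2n$. Put
\[
k=\lceil30\log(M/\eps)\rceil,\quad K=1024k,\quad \Lambda=(30b)^{2K},\quad \delta=(30b)^{-5K},\quad r=\lceil\log b\rceil .
\]
Then $\delta\Lambda^2\le2^{-12k}$, $12^k\delta\le2^{-k}$ and $30M^9\le2^k$.

To sample a \emph{sparse set} $Z\subseteq[n]$, take a $\delta$-biased string of $n$ blocks with six bits each. Put $i$ in $Z$ when all bits of block $i$ equal $1$. For a set $S$, the indicator of $S\subseteq Z$ has $\Lo$-norm $1$ as a function of this string. The indicator of $S\cap Z=\emptyset$ has $\Lo$-norm at most $2^{|S|}$. So \eqref{eq:bias} gives
\begin{align}
\Pr[S\subseteq Z]&\le64^{-|S|}+\delta&&\text{for all }S,\label{eq:in}\\
\Pr[S\cap Z=\emptyset]&\le(63/64)^K+2^K\delta\le2^{-12k}&&\text{for }|S|\ge K,\label{eq:out}
\end{align}
where for \eqref{eq:out} we pass to a subset of $S$ of size $K$.

A \emph{mild restriction} is $\rho=(Z_1\cup Z_2,D)$, where $Z_1,Z_2$ are sparse sets, $D$ is $\delta$-biased, and the three are independent.

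\subsection{Restrictions Preserve the Bias}

The next lemma holds for every fixed value of $Z_1$. We will need this in Section~\ref{sec:degree}.

\begin{lemma}\label{lem:bias}
Let $F$ have a factorization of size at most $M^2$ in which every entry has the form $\pm g_1g_2\chi_A$ with $g_1,g_2$ $b$-concentrated. For every fixed $Z_1$, the restriction $\rho=(Z_1\cup Z_2,D)$ satisfies
\[
\Big|\E_{Z_2,D}\E[F_\rho]-\E[F]\Big|\le2^{-5k}.
\]
\end{lemma}
\begin{proof}
Write $Z=Z_1\cup Z_2$. We have $\E[F_\rho]=F_Z(D)$ and $\E[F_Z]=\E[F]$. By Lemma~\ref{lem:closure}, $F_Z$ has a factorization with entries $\phi_Z$. Passing from $\phi$ to $\phi_Z$ only deletes Fourier terms, so Lemma~\ref{lem:growth} gives $\Lo[\phi_Z^{<2K}]\le\Lambda$. By \eqref{eq:out} and Parseval,
\[
\E_{Z_2}\W^{\ge K}[\phi_Z]=\sum_{|S|\ge K}\hat\phi(S)^2\Pr[S\cap Z=\emptyset]\le2^{-12k}.
\]
Apply Theorem~\ref{thm:approx} to $F_Z$ with $\ell=K$, and average over $Z_2$ using the concavity of the square root. The error is at most
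\[
21M^8\sqrt{M^2\,2^{-12k}+2^{-12k}}\le30M^9\,2^{-6k}\le2^{-5k}.\qedhere
\]
\end{proof}

\subsection{Restrictions Lower the Degree}\label{sec:degree}

\begin{lemma}[Main]\label{lem:degree}
Let $g$ have a $b$-concentrated factorization of size at most $M$, and let $m\ge64k$. For a mild restriction $\rho$,
\[
\E_\rho\W^{\ge m/2}[g_\rho]\le4\,\W^{\ge m}[g]+12\cdot2^{-k}.
\]
\end{lemma}
\begin{proof}
We replace the tail by a smooth version, move the smooth version across the restriction, and then bound it for $g$ itself.

\paragraph{A smooth threshold.}
Let $\theta=2^{-4/m}$. For an integer $j\ge0$, let
\[
\omega(j)=\sum_{i=k}^{2k}\binom{2k}i(1-\theta^j)^i(\theta^j)^{2k-i}.
\]
This is the probability of at least $k$ successes in $2k$ independent trials, each with success probability $1-\theta^j$. It lies in $[0,1]$ and has three further properties.
\begin{enumerate}
\item[(a)] If $j\ge m/4$, then $1-\theta^j\ge1/2$, so $\omega(j)\ge1/2$.
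\item[(b)] We have $\omega(j)\le\binom{2k}k(1-\theta^j)^k\le(12j/m)^k$, because $1-\theta^j\le3j/m$.
\item[(c)] Expanding gives $\omega(j)=\sum_{a=0}^{2k}\beta_a\theta^{aj}$, with $\sum_a|\beta_a|\le\sum_i\binom{2k}i2^i=9^k$.
\end{enumerate}
For a set $Y$ and a function $q$, define $T_Y[q]=\sum_S\omega(|S\cap Y|)\,\hat q(S)^2$. Every $S$ in the Fourier support of $g_\rho$ lies in $Z_1\cup Z_2$. If $|S|\ge m/2$, then $S$ has at least $m/4$ elements in one of the two sets. By (a),
\begin{equation}\label{eq:split}
\W^{\ge m/2}[g_\rho]\le2\,T_{Z_1}[g_\rho]+2\,T_{Z_2}[g_\rho].
\end{equation}
The two terms have the same expectation, so we consider only the first.

\paragraph{Moving across the restriction.}
Fix $Z_1$. Let $\mu_a$ be the distribution of a string $e$ that equals $1$ outside $Z_1$ and consists of independent signs of mean $\theta^a$ on $Z_1$. For any function $q$ we have $\E_x[q(x)q(x\odot e)]=\sum_S\hat q(S)^2\chi_S(e)$. So (c) gives
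\begin{equation}\label{eq:two}
T_{Z_1}[q]=\sum_a\beta_a\E_{e\sim\mu_a}\E_x\big[q(x)\,q(x\odot e)\big].
\end{equation}
Let $F^e(x)=g(x)g(x\odot e)$. The string $e$ changes only variables that $\rho$ leaves free, so
\[
(F^e)_\rho(x)=g_\rho(x)\,g_\rho(x\odot e).
\]
The function $F^e$ does not depend on $Z_2$ or $D$. By Lemma~\ref{lem:closure}, it satisfies the hypothesis of Lemma~\ref{lem:bias}. Apply that lemma for each $e$, and use \eqref{eq:two} with $q=g_\rho$ and with $q=g$. We get
\begin{equation}\label{eq:move}
\E_{Z_2,D}T_{Z_1}[g_\rho]\le T_{Z_1}[g]+9^k\,2^{-5k}\le T_{Z_1}[g]+2^{-k}.
\end{equation}

\paragraph{Averaging over $Z_1$.}
Let $|S|<m$. By \eqref{eq:in},
\[
\E\big[|S\cap Z_1|^k\big]\le\sum_{i_1,\dots,i_k\in S}64^{-|\{i_1,\dots,i_k\}|}+\delta m^k\le(k+m/64)^k+\delta m^k .
\]
For the second inequality, sum over one index at a time. An index either repeats one of fewer than $k$ earlier values, or takes a new value at the cost of a factor $1/64$. Since $k\le m/64$, property (b) yields
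\[
\E[\omega(|S\cap Z_1|)]\le(12/32)^k+12^k\delta\le2\cdot2^{-k}.
\]
For larger $S$ we use $\omega\le1$. By Parseval, $\E_{Z_1}T_{Z_1}[g]\le\W^{\ge m}[g]+2\cdot2^{-k}$. Together with \eqref{eq:split} and \eqref{eq:move}, this proves the lemma.
\end{proof}

\subsection{A Recursive PRG Construction}

The generator samples independent mild restrictions $\rho_1,\dots,\rho_r$ and one further independent $\delta$-biased string $D^*$. If some $\rho_t$ fixes variable $i$, then output bit $i$ is the value assigned by the first such restriction. Otherwise output bit $i$ is $D^*_i$.

This uses $3r+1$ small-bias strings. Each costs $O(\log(n/\delta))=O(\log(M/\eps)\log2b)$ bits, so the seed-length is as claimed.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For any function $q$, let $q_t$ be the result of applying $\rho_1,\dots,\rho_t$ in turn, with $q_0=q$. Put $F=f\chi_A$. The value of $F$ on the output of the generator is $F_r(D^*)$.

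\paragraph{The rounds.}
Fix $\rho_1,\dots,\rho_{t-1}$. By Lemma~\ref{lem:closure}, $F_{t-1}$ has a factorization of size at most $M$. Its entries have the form $\pm\phi_{t-1}\chi_B$, where $\phi$ is an entry for $f$. Lemma~\ref{lem:bias} applies, with $g_2=1$. Summing over $t$ gives
\begin{equation}\label{eq:rounds}
\Big|\E_{\rho_1,\dots,\rho_r}\E[F_r]-\E[F]\Big|\le r\,2^{-5k}\le\eps/2 .
\end{equation}

\paragraph{The tails.}
Let $\phi$ be an entry for $f$. Put $m_t=32k\cdot2^{r-t}$, and let $a_t$ be the expectation of $\W^{\ge m_t}[\phi_t]$. Since $2^r\ge b$ and $\phi$ is $b$-concentrated, $a_0\le2\cdot2^{-32k}\le2^{-k}$.

For every choice of the earlier restrictions, $\phi_{t-1}$ has a $b$-concentrated factorization of size at most $M$, again by Lemma~\ref{lem:closure}. Also $m_{t-1}\ge64k$ for $1\le t\le r$. So Lemma~\ref{lem:degree} gives
\[
a_t+4\cdot2^{-k}\le4\,(a_{t-1}+4\cdot2^{-k}),
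\]
and hence $a_r\le5\cdot4^r\,2^{-k}$. As $2^r\le2b\le4M$, the sum $\gamma=\sum_\phi\W^{\ge32k}[\phi_r]$ over all entries has expectation at most $80M^3\,2^{-k}$.

\paragraph{The last step.}
Fix all the restrictions. Then $F_r=\pm f_r\chi_B$ for some set $B$. The function $f_r$ has a factorization with entries $\phi_r$, and $\Lo[\phi_r^{<64k}]\le\Lambda$ by Lemma~\ref{lem:growth}. Apply Theorem~\ref{thm:approx} to $f_r$ with $\ell=32k$, and average over the restrictions:
\[
\E_{\rho_1,\dots,\rho_r}\Big|\E_{D^*}[F_r(D^*)]-\E[F_r]\Big|
\le21M^4\sqrt{81M^3\,2^{-k}}\le189\,M^{5.5}(\eps/M)^{15}\le\eps/2 .
\]
The last inequality uses $M\ge2$. Adding \eqref{eq:rounds} completes the proof.
\end{proof}

\section{PRGs for Read-Once Branching Programs}\label{sec:robp}

The states of an ROBP give a factorization, but a program may compute complicated functions of a prefix and later discard them. We therefore ignore the program and build the factorization from restrictions of $f$. The tool is the classical choice of a basis of maximal volume.

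\begin{lemma}\label{lem:volume}
Let a finite set $C$ of real vectors span a space of dimension $w'\ge1$. Then $C$ contains $w'$ vectors such that every member of $C$ is a linear combination of them with coefficients in $[-1,1]$.
\end{lemma}
\begin{proof}
Fix coordinates on the span, and choose $w'$ members of $C$ whose determinant has the largest absolute value. By Cramer's rule, each coefficient is the determinant of another such tuple divided by this one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:robp}]
We may assume that $f$ is not identically zero. The statement of Theorem~\ref{thm:main} does not depend on the order of the variables, so we number them in the given order.

Let $C_i$ be the set of functions of $x_1,\dots,x_i$ obtained from $f$ by fixing the remaining variables. By hypothesis, $C_i$ spans a space of dimension at most $w$. If $f$ has an ROBP of width $w$, this holds because every member of $C_i$ is a function of the state after $i$ steps.

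Build a tree as follows. The node $p_1$ is a leaf labelled $x_1$. For $i\ge2$, the node $p_i$ has as its children $p_{i-1}$ and a leaf $q_i$ labelled $x_i$. Let $\Phi_{p_i}\subseteq C_i$ be given by Lemma~\ref{lem:volume}, and let $\Phi_{q_i}$ consist of the indicators of $x_i=1$ and $x_i=-1$. Then $\Phi_{p_n}=\{f\}$.

Let $\phi\in\Phi_{p_j}$ and $i\le j$. Every fixing of $x_{i+1},\dots,x_j$ turns $\phi$ into a member of $C_i$, which is a combination of $\Phi_{p_i}$ with coefficients in $[-1,1]$. This is (F2) for $u=p_i$. The case $i=j-1$ also gives (F1). For $u=q_i$, property (F2) follows by splitting on the value of $x_i$.

Every entry is a restriction of $f$ or the indicator of a literal. So the factorization is $b$-concentrated, and its size is at most $3nw$. Theorem~\ref{thm:main} now applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ac}]
By Theorem~\ref{thm:tal}, $f$ is $b$-concentrated with $\log2b=O(d\log\log s)$. Apply Theorem~\ref{thm:robp}.
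\end{proof}

Since the generator fools every $f\chi_A$, it fools $f\cdot P$ with error $\eps\,\Lo[P]$ for every $P$. A conjunction of parity constraints has $\Lo$-norm at most $1$. This gives the claim in the introduction about read-once CNFs with parity constraints.

\section{A PRG for Circuits of Small Treewidth}\label{sec:tw}

We guess the values at the boundary of each part of a tree decomposition and check the guesses locally. This is a standard construction in knowledge compilation; see, for example, \cite{ACMS}. We give the details because we also need each check to have a shallow circuit.

\begin{lemma}\label{lem:tw}
A nonzero function $f$ with a circuit of size $s$, depth $d$ and treewidth $t$ has a factorization of size $4^t\poly(ns)$. Its entries are $\zo$-valued and have circuits of size $O(s)$ and depth $d+1$.
\end{lemma}
\begin{proof}
Assume that every gate has an input and that the output gate feeds no other gate. Create one \emph{item} for each wire, incident to its two ends. Create one more for each variable, incident to that variable alone.

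Take a rooted tree decomposition of width $t$. Attach each item, as a leaf, to a bag that contains its incident vertices. Copy bags to make the tree binary, delete branches without items, and suppress nodes with one child. Label the leaf of each variable item by its variable. For each node $v$, at most $t+1$ vertices are incident both to an item under $v$ and to an item elsewhere, since all such vertices lie in one bag.

Consider the vertices incident to some item under $v$. Call such a vertex \emph{inner} if all its items are under $v$ and it is not the output gate. Let $B_v$ be the set of the others, so that $|B_v|\le t+2$.

\paragraph{The entries.}
Let $\sigma\in\zo^{B_v}$, and let $x$ be an assignment to $X_v$. Give the vertices in $B_v$ the values $\sigma$, give the inner variables their values in $x$, and evaluate the inner gates in topological order. Call a wire \emph{decisive} if it carries $1$ into an OR gate or $0$ into an AND gate. For $\kappa\in\zo^{B_v}$, let $\phi_{v,\sigma,\kappa}(x)=1$ exactly when both of the following hold.
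\begin{itemize}
\item The values $\sigma$ agree with $x$ on the variables in $B_v\cap X_v$.
\item For each $g\in B_v$, we have $\kappa(g)=1$ if and only if some wire under $v$ that enters $g$ is decisive.
\end{itemize}
This function is an AND of literals and of possibly negated ORs of wires leaving gates of depth less than $d$ or variables. So it has a circuit of size $O(s)$ and depth $d+1$. Let $\Phi_v$ list those $\phi_{v,\sigma,\kappa}$ that are not identically zero. There are at most $4^{t+2}$ of them. At the root, $B_v$ consists of the output gate, and $f$ is one of the entries.

\paragraph{Checking (F1).}
Let $v$ have children $v_0,v_1$. Then $B_v\subseteq B_{v_0}\cup B_{v_1}$. Let $N=(B_{v_0}\cup B_{v_1})\setminus B_v$ be the set of vertices that become inner at $v$. We claim that
\[
\phi_{v,\sigma,\kappa}=\sum_{\sigma',\kappa_0,\kappa_1}\phi_{v_0,\,\sigma'|_{B_{v_0}},\,\kappa_0}\cdot\phi_{v_1,\,\sigma'|_{B_{v_1}},\,\kappa_1}.
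\]
Here $\sigma'$ ranges over extensions of $\sigma$ to $B_v\cup N$, and $\kappa_i\in\zo^{B_{v_i}}$ is extended by zeros. We include only the triples that meet two conditions. First, $\kappa_0\vee\kappa_1$ equals $\kappa$ on $B_v$. Second, for each gate $g\in N$, the value $\sigma'(g)$ is the one that $g$ takes given the answer $\kappa_0(g)\vee\kappa_1(g)$ to whether it has a decisive input.

Suppose that a term equals $1$ at $x$. Induction in topological order shows that $\sigma'$, and the evaluations at both children, agree with the evaluation at $v$. This determines $\sigma'$, $\kappa_0$ and $\kappa_1$, and it forces $\phi_{v,\sigma,\kappa}(x)=1$. Conversely, if $\phi_{v,\sigma,\kappa}(x)=1$, then the evaluation at $v$ supplies such a term. This proves the claim, and with it (F1) with coefficients in $\zo$.

\paragraph{Checking (F2).}
Substitute (F1) repeatedly along the path from $v$ down to $u$. This writes $\phi=\sum_{\psi\in\Phi_u}\psi\,c_\psi$, with nonnegative functions $c_\psi$ of the variables $X_v\setminus X_u$. Each $\psi$ equals $1$ at some assignment to $X_u$. Evaluating there gives $c_\psi\le\phi\le1$.
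\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tw}]
The zero function is trivially fooled. For any other function, Theorem~\ref{thm:tal} shows that the factorization in Lemma~\ref{lem:tw} is $b$-concentrated with $b=O(\log s)^d$. Apply Theorem~\ref{thm:main} with $\log M=O(t+\log(ns))$.
\end{proof}

\begin{thebibliography}{GMRTV12}\small

\bibitem[ACMS20]{ACMS} A.~Amarilli, F.~Capelli, M.~Monet and P.~Senellart. Connecting knowledge compilation classes and width parameters. \emph{Theory of Computing Systems}, 2020.

\bibitem[AW85]{AW} M.~Ajtai and A.~Wigderson. Deterministic simulation of probabilistic constant depth circuits. \emph{FOCS}, 1985.

\bibitem[BT88]{BT} D.~A.~M. Barrington and D.~Th\'erien. Finite monoids and the fine structure of $\mathsf{NC}^1$. \emph{Journal of the ACM}, 1988.

\bibitem[CDG26]{CDG} G.~Cohen, D.~Doron and N.~Goldgraber. A forward--backward weight analysis of INW for permutation branching programs. arXiv:2607.18168, 2026.

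\bibitem[CHHL19]{CHHL} E.~Chattopadhyay, P.~Hatami, K.~Hosseini and S.~Lovett. Pseudorandom generators from polarizing random walks. \emph{Theory of Computing}, 2019.

\bibitem[CHRT18]{CHRT} E.~Chattopadhyay, P.~Hatami, O.~Reingold and A.~Tal. Improved pseudorandomness for unordered branching programs through local monotonicity. \emph{STOC}, 2018.

\bibitem[DHH19]{DHH19} D.~Doron, P.~Hatami and W.~M. Hoza. Near-optimal pseudorandom generators for constant-depth read-once formulas. \emph{CCC}, 2019.

\bibitem[DHH20]{DHH20} D.~Doron, P.~Hatami and W.~M. Hoza. Log-seed pseudorandom generators via iterated restrictions. \emph{CCC}, 2020.

\bibitem[DMRTV21]{DMRTV} D.~Doron, R.~Meka, O.~Reingold, A.~Tal and S.~Vadhan. Pseudorandom generators for read-once monotone branching programs. \emph{RANDOM}, 2021.

\bibitem[FK18]{FK} M.~A. Forbes and Z.~Kelley. Pseudorandom generators for read-once branching programs, in any order. \emph{FOCS}, 2018.

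\bibitem[GMRTV12]{GMRTV} P.~Gopalan, R.~Meka, O.~Reingold, L.~Trevisan and S.~Vadhan. Better pseudorandom generators from milder pseudorandom restrictions. \emph{FOCS}, 2012.

\bibitem[GY20]{GY} P.~Gopalan and A.~Yehudayoff. Concentration for limited independence via inequalities for the elementary symmetric polynomials. \emph{Theory of Computing}, 2020.

\bibitem[HLV18]{HLV} E.~Haramaty, C.~H. Lee and E.~Viola. Bounded independence plus noise fools products. \emph{SIAM Journal on Computing}, 2018.

\bibitem[Lyu22]{Lyu} X.~Lyu. Improved pseudorandom generators for $\AC$ circuits. \emph{CCC}, 2022.

\bibitem[LZ26]{LZ} X.~Li and Y.~Zhong. Short point lists for CNFs and stronger constant-depth circuit hardness. arXiv:2610.27127, 2026.

\bibitem[MRT19]{MRT} R.~Meka, O.~Reingold and A.~Tal. Pseudorandom generators for width-3 branching programs. \emph{STOC}, 2019.

\bibitem[Nis91]{Nis91} N.~Nisan. Pseudorandom bits for constant depth circuits. \emph{Combinatorica}, 1991.

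\bibitem[Nis92]{Nis92} N.~Nisan. Pseudorandom generators for space-bounded computation. \emph{Combinatorica}, 1992.

\bibitem[NN93]{NN} J.~Naor and M.~Naor. Small-bias probability spaces: efficient constructions and applications. \emph{SIAM Journal on Computing}, 1993.

\bibitem[Ope26]{OAI} OpenAI. Exact derandomization of logarithmic space: $\mathsf L=\mathsf{RL}=\mathsf{BPL}$. Preprint, September 2026.

\bibitem[RSV13]{RSV} O.~Reingold, T.~Steinke and S.~Vadhan. Pseudorandomness for regular branching programs via Fourier analysis. \emph{RANDOM}, 2013.

\bibitem[Tal17]{Tal} A.~Tal. Tight bounds on the Fourier spectrum of $\AC$. \emph{CCC}, 2017.

\end{thebibliography}

\end{document}
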